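\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\thm}[1]{\medskip\noindent\textbf{Theorem #1.}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Finite-time scaling and its breakdown at the edge of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-time scaling describes the transients of a map near an isolated bifurcation, with the number of iterations $l$ acting as a system size. At a period doubling, the finite-time susceptibility peaks at a height of order $l^2$ and its curves collapse. Here we carry the approach to the accumulation point of the period-doubling cascade, for the logistic map and its universality class. We first prove that the orbit of the critical point obeys a universal collapse, governed by Feigenbaum's $\delta$, with a susceptibility exponent between $2.02$ and $2.09$. We then prove that this collapse fails for almost every initial condition. For typical orbits $\delta$ is replaced by another universal rate $e^h$, and $e^h>5>\delta$. Their susceptibility has a strictly larger exponent, and its peak in the Feigenbaum window grows as the stretched exponential $\exp(l^{1-(\log\delta)/h+o(1)})$, even on the nonchaotic side. We also obtain an asymptotically exact relation between the susceptibility and the finite-time Lyapunov exponent.
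\end{abstract}

\maketitle

\section{Introduction}

A bifurcation is sharp only after infinitely many iterations. Corral and collaborators~\cite{corral1,corral2} showed that its rounding at finite times follows a scaling law like the finite-size scaling of a phase transition. Martin, Tang and Chialvo~\cite{martin} extended this law to period doubling and to some 2D maps. They also introduced a finite-time susceptibility, obtained its exponent from a scaling argument, and found numerically that its curves collapse. Related relaxation laws were given in Ref.~\cite{teixeira} and, for period doubling in higher dimension, in Ref.~\cite{leonel}. These works concern isolated bifurcations. The extension to the edge of chaos was left open in Ref.~\cite{martin}.

Much is known about the edge of chaos itself. Renormalization~\cite{feigenbaum,coullet} shows that time scales diverge there with the exponent $\nu=\log2/\log\delta$~\cite{rudnick}. The sensitivity to \emph{initial conditions} has been studied on the attractor~\cite{anania,baldovin} and, by Grassberger and Scheunert, for randomly started orbits~\cite{scheunert,grassberger}. The susceptibility measures the sensitivity to the \emph{parameter}. Since $\delta$ is the only relevant eigenvalue of the renormalization, one expects the susceptibility to collapse with the same $\nu$.

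We prove that this expectation is correct for the orbit of the critical point, and we construct the scaling function. We also prove that it is wrong for almost every initial condition, and we determine the laws that replace it. The reason is that a typical orbit reaches the attractor past unstable cycles of all periods $2^n$. These amplify an early perturbation faster than renormalization amplifies the parameter.

Section~\ref{model} recalls the scaling approach and defines the maps and constants involved. Section~\ref{results} states the results, and Section~\ref{discussion} discusses them. All proofs are in the Appendix. No simulations are used.

\section{Methods and models}\label{model}

\subsection{Finite-time scaling approach}

For a map $x_{l+1}=f_\mu(x_l)$ and a fixed initial condition $x_0$, the finite-time susceptibility and Lyapunov exponent are~\cite{martin}
\begin{equation}
\chi_l(\mu)=\sum_{i=1}^{l}\Big(\frac{\partial x_i}{\partial\mu}\Big)^2,
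\qquad
\lambda_l=\frac1l\sum_{i=0}^{l-1}\log|f_\mu'(x_i)| .
\end{equation}
Near an isolated bifurcation at $\mu^*$, with an effective nonlinearity of order $k$, the collapse found in Ref.~\cite{martin} reads
\begin{equation}
\chi_l(\mu)\simeq l^{(3k-5)/(k-1)}\,\mathcal X_k\big((\mu-\mu^*)\,l\big).
\label{local}
\end{equation}
A generic period doubling has $k=3$, so the exponent is $2$.

\subsection{Period-doubling cascades}

Let $\mathcal H$ be the space of even functions $F(y)=\hat F(y^2)$ with $F(0)=1$, where $\hat F$ is bounded and holomorphic on the disc $|u-1|<5/2$ and real on the real axis. We use the supremum norm. The doubling operator is
\begin{equation}
RF(y)=-\frac{1}{a_F}F\big(F(-a_Fy)\big),\qquad a_F=-F(1).
\end{equation}
We rely on two facts from Lanford's computer-assisted proof~\cite{lanford}. Much tighter rigorous enclosures are given in Ref.~\cite{burbanks}.

(i) $R$ is analytic near a fixed point $g\in\mathcal H$. On $(0,1]$, both $g'$ and the Schwarzian derivative of $g$ are negative. The spectrum of $DR(g)$ lies in the open unit disc, except for a simple eigenvalue $\delta=4.66920\ldots$ with eigenvector $\phi$. We write $a=a_g=0.399535\ldots$ and $\alpha=1/a$.

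(ii) For $0\le u\le0.6$, the polynomial approximation of $g$ gives
\begin{equation}
\big|\hat g'(u)+1.5276-0.2096u-0.0801u^2+0.0141u^3\big|<2\times10^{-4}.
\label{poly}
\end{equation}

We parametrize the unstable manifold as $g_\zeta=g+\zeta\phi+O(\zeta^2)$, with $Rg_\zeta=g_{\delta\zeta}$.

\step{Definitions.} Let $f_\mu(x)$ be a family of interval maps, real analytic in $(x,\mu)$. We call it a \emph{cascade family} if there are an integer $N$ and an analytic family of charts $H_\mu$ on $[-1,1]$ such that $f_\mu\circ H_\mu$ is even and
\[
f_\mu^N\circ H_\mu=H_\mu\circ F_\mu ,
\]
where $F_\mu$ is an analytic curve in $\mathcal H$ that crosses the local stable manifold of $g$ transversally at $\mu=\mu_\infty$. The critical point is $H_\mu(0)$. The \emph{basin} is the set of $x_0$ whose orbit at $\mu_\infty$ accumulates on the critical point. \emph{Typical} means Lebesgue-almost every $x_0$ in the basin.

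\subsection{Additional constants and scaling exponents}

Let $p$ be the fixed point of $g$ in $(0,1)$, and let $\beta=\alpha p$. Then $g(\pm\beta)=-\beta$. Two universal constants are needed besides $\delta$.

The first is the leading eigenvalue $\rho$ of the transfer operator
\begin{equation}
\mathcal LZ(u)=\sum_{b=0,1}\tau_b'(u)^2\,Z(\tau_b(u)),
\qquad \tau_0(u)=a^2u,\quad \tau_1(u)=\hat g(a^2u)^2,
\label{transfer}
\end{equation}
on $[0,\beta^2]$. Its positive eigenfunction is denoted by $w$, with $w(0)=1$. Such operators are standard in the thermodynamic description of the attractor~\cite{vul,presentation}. The squared widths of the $2^n$ bands of level $n$ add up to a quantity of order $\rho^n$.

The second constant describes the approach to the attractor. For $|y|<\beta$, let $m(y)\ge0$ be the first time at which $|g^m(y)|\le p$, and set
\begin{equation}
T(y)=-\alpha\,g^{m(y)}(y).
\end{equation}
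One step of $T$ carries an orbit from one level of the cascade to the next. This picture of the transient goes back to Ref.~\cite{scheunert}, and induced maps of this kind are studied in Ref.~\cite{moreira}. The map $T$ is expanding and has an ergodic invariant probability density $\varrho$. Its Lyapunov exponent is
\begin{equation}
h=\int_{-\beta}^{\beta}\log|T'(y)|\,\varrho(y)\,dy .
\end{equation}

These constants define two pairs of exponents:
\begin{equation}
\nu=\frac{\log2}{\log\delta},\quad \frac\gamma\nu=\log_2(\delta^2\rho),
\qquad\quad
\tilde\nu=\frac{\log2}{h},\quad \frac{\tilde\gamma}{\tilde\nu}=\log_2(e^{2h}\rho).
\label{exponents}
\end{equation}

\section{Results}\label{results}

All statements hold for every cascade family, as $l\to\infty$.

\subsection{Orbit of the critical point}

\thm{1} \emph{Let $x_0$ be the critical point. There are constants $K>0$ and $B\ne0$ such that}
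\begin{equation}
\chi_l(\mu)=K\,l^{\gamma/\nu}\Big[\mathcal X\big(z,\log_2(l/N)\big)+o(1)\Big],
\qquad z=B(\mu-\mu_\infty)\,l^{1/\nu},
\label{collapse}
\end{equation}
\emph{uniformly for bounded $z$. The function $\mathcal X$ does not depend on the family. It is continuous, strictly positive, and has period one in its second argument. Moreover $0.187<\rho<0.195$, so that $2.02<\gamma/\nu<2.09$.}

\medskip
The scaling function is determined by the unstable manifold. Put $U_q(\zeta)=[g_\zeta^q(0)]^2$. For $t>0$ and small $|\zeta|$,
\begin{equation}
t^{\gamma/\nu}\,\mathcal X(\zeta t^{1/\nu},\log_2t)
=\lim_{M\to\infty}(\delta^2\rho)^{-M}\!\!\sum_{0\le q<\lfloor2^Mt\rfloor}\!\!
w\big(U_q(\zeta\delta^{-M})\big)\,U_q'(\zeta\delta^{-M})^2 .
\label{Xformula}
\end{equation}
Equation~(\ref{collapse}) is the counterpart of Eq.~(\ref{local}) for the whole cascade. We call a range of bounded $z$ the \emph{Feigenbaum window}. It contains infinitely many bifurcations and extends into the chaotic side.

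\subsection{Typical initial conditions}

\subsubsection{Two competing rates}

At each level of the cascade, renormalization multiplies a change of parameter by $\delta$. Meanwhile $T$ multiplies any displacement already acquired by a factor whose geometric mean is $e^h$. The larger rate controls the response.

\thm{2} \emph{The two rates satisfy $e^h>5>\delta$. Hence $\tilde\nu<\nu$ and $\tilde\gamma/\tilde\nu>\gamma/\nu+0.19$.}

\subsubsection{Growth of the susceptibility}

\thm{3} \emph{For typical $x_0$ and every $\omega>1/\tilde\nu$,}
\begin{equation}
\chi_l(\mu)=l^{\tilde\gamma/\tilde\nu+o(1)}
\label{typical}
\end{equation}
\emph{uniformly for $|\mu-\mu_\infty|\le l^{-\omega}$. Further, let $x_0$ be drawn from any probability density on the basin, and let $\mu_l=\mu_\infty+O(l^{-1/\nu})$ be any fixed sequence. Then $\log\chi_l(\mu_l)/\log l\to\tilde\gamma/\tilde\nu$ in probability.}

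\medskip
The rescaling of Theorem 1 therefore diverges at every fixed value of $z$.

\subsubsection{Peak of the susceptibility}

In Ref.~\cite{martin} the susceptibility exponent is read from the height of the peak. At the edge of chaos that height is not a power of $l$.

\thm{4} \emph{For typical $x_0$, every $0<\omega<1/\tilde\nu$, every $z_0>0$ and either sign,}
\begin{equation}
\max_{0\le\pm(\mu-\mu_\infty)\le z_0l^{-\omega}}\chi_l(\mu)
=\exp\big(l^{\,1-\omega\tilde\nu+o(1)}\big).
\label{peak}
\end{equation}
\emph{In the Feigenbaum window, $\omega=1/\nu$, the stretching exponent is $1-(\log\delta)/h>0.04$.}

\medskip
No choice of power-law amplitude can thus produce a uniform collapse in $z$. Theorems 3 and 4 together locate the crossover. The growth is polynomial in windows narrower than $l^{-1/\tilde\nu}$ by a power of $l$, and stretched exponential in windows wider by a power of $l$. The lower bound in Eq.~(\ref{peak}) comes from parameters at which the orbit of $x_0$ lands on an unstable cycle of period $N2^n$ or $N2^{n-1}$. Such parameters lie at a distance $e^{-nh+o(n)}$ from $\mu_\infty$, much closer than the $n$th bifurcation.

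\subsection{Additional observables}

Since $|\partial x_i/\partial x_0|=e^{i\lambda_i}$, the next result links the two observables of Ref.~\cite{martin}.

\thm{5} \emph{At $\mu=\mu_\infty$ and for typical $x_0$, there is a finite number $\Theta(x_0)\ne0$ such that}
\begin{equation}
\sum_{i=1}^l\Big(\frac{\partial x_i}{\partial\mu}-\Theta\,\frac{\partial x_i}{\partial x_0}\Big)^2\le l^{\gamma/\nu+o(1)},
\qquad
\frac{\chi_l(\mu_\infty)}{\sum_{i=1}^{l}e^{2i\lambda_i}}\longrightarrow\Theta^2 .
\label{response}
\end{equation}

\medskip
To leading order, a change of parameter acts as a shift of the initial condition. A proportionality of this type is familiar for chaotic orbits~\cite{benedicks}, where it follows from the fast growth of derivatives. Here the Lyapunov exponent of the attractor is zero, and the proportionality rests on Theorem 2.

\subsection{Logistic map}

The chart $y\mapsto\frac12+\frac{\mu-2}{4}y$ turns $\mu x(1-x)$ into $1-\frac{\mu(\mu-2)}4y^2$. After finitely many renormalizations this curve crosses the stable manifold transversally at $\mu_\infty=3.56994\ldots$~\cite{lanford,wittwer,lyubich}. The basin has full measure~\cite{demelo}. So Theorem 1 holds for $x_0=1/2$, with $N$ a power of two, and Theorems 3--5 hold for almost every $x_0\in[0,1]$.

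Published numerical work indicates the size of the exponents. The estimates in this paragraph are not rigorous and are not used in the proofs. The ratio $2/\rho$ of successive mean-square band widths is about $10.48$~\cite{zisook,farmer}, which gives $\gamma/\nu\approx2.06$. Grassberger~\cite{grassberger} found that $\log|\partial x_l/\partial x_0|$ has mean close to $0.599\log l$. The coefficient should equal $1/\tilde\nu-1/D_1$, where $D_1\approx0.5171$ is the information dimension. This suggests $e^h\approx5.8$, $\tilde\gamma/\tilde\nu\approx2.68$, and a stretching exponent near $0.12$.

\section{Discussion}\label{discussion}

Finite-time scaling extends to the edge of chaos, but its exponents depend on how the orbit is started. The three susceptibility exponents discussed here share one structure. Each is twice the exponent of the parameter scale, plus the exponent of a sum of squared amplitudes. This gives $2+[1-2/(k-1)]$ at an isolated bifurcation, $2/\nu+\log_2\rho$ for the critical orbit, and $2/\tilde\nu+\log_2\rho$ for typical orbits. In the last case the parameter scale is set by the transient and not by the relevant eigenvalue.

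This matters if $\chi_l$ is used as an early-warning signal, as proposed in Ref.~\cite{martin}. Near the onset of chaos, a single trajectory has peaks that exceed every power law, at parameters that depend on its initial condition. The stretching exponent is small, so at accessible times the gap between the two power laws should be the easier effect to observe.

The results are limited to analytic 1D maps with a quadratic maximum. They apply to the reduced Chialvo map $x^2e^{\mu-x}$ provided it is a cascade family, which we have not verified. We have not treated 2D maps, the borderline $\omega=1/\tilde\nu$, or the fluctuations contained in the $o(1)$ of Eq.~(\ref{typical}).

\appendix
\section{Derivations}

The positive constants $C$ and $c$ may change from line to line. A dot denotes a derivative with respect to the rescaled parameter $\epsilon$ defined below. On a map, it is taken at fixed argument.

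\subsection{Renormalized maps}

We recall a standard consequence of hyperbolicity~\cite{cel}. Put $G_n(\zeta)=R^nF_{\mu_\infty+\zeta\delta^{-n}}$, so that $G_{n+1}(\zeta)=R(G_n(\zeta/\delta))$. On the stable manifold $G_n(0)\to g$ exponentially. Hence $G_n'(0)\to A\phi$, and transversality means $A\ne0$. Use an equivalent norm with $\|DR(g)\|=\delta$, and let $e_n$ be the supremum of $\|G_n(\zeta)-G_n(0)-\zeta G_n'(0)\|/|\zeta|^2$ on a complex disc $|\zeta|\le r_0$. For large $n$ we have $e_{n+1}\le e_n/2+C(1+r_0e_n)^2$, so $e_n$ stays bounded if $r_0$ is small. Each Taylor coefficient of order at least two obeys a contracting affine recursion driven by the lower ones, and so converges.

Set $\epsilon=A(\mu-\mu_\infty)$ and $F_n=F_{n,\epsilon}=R^nF_\mu$, so that $\chi_l=A^2\sum_{i\le l}\dot x_i^2$. By the above and Cauchy's estimate, there are $r>0$ and $\vartheta<1$ such that $F_{n,\zeta\delta^{-n}}\to g_\zeta$ uniformly for $|\zeta|\le r$, together with the $\zeta$ derivative, and
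\begin{equation}
\|\dot F_n\|\le C\delta^n,\qquad
\|F_n-g\|\le C\vartheta^n+C\delta^n|\epsilon|
\qquad\text{for }|\epsilon|\le r\delta^{-n}.
\label{ren}
\end{equation}
Objects of level $n$ are only used in this range of $\epsilon$. The charts $H_0=H_\mu$ and $H_{n+1}(y)=H_n(-a_{F_n}y)$ satisfy $f_\mu^{N2^n}\circ H_n=H_n\circ F_n$. We relabel a deep level as level $0$ and decrease $r$. Then all the $F_n$ lie in as small a ball about $g$ as we need, and $H_0$ is defined on $[-2,2]$.

\subsection{The fixed point and its branches}\label{branches}

\step{Bounds on $g$.} For $0\le u\le0.6$, Eq.~(\ref{poly}) and its integral give
\begin{equation}
\begin{gathered}
1.527-0.21u-0.081u^2\le-\hat g'(u)\le1.528-0.2u,\\
1-1.528u+0.1u^2\le\hat g(u)\le1-1.527u+0.105u^2+0.027u^3 .
\end{gathered}
\label{bounds}
\end{equation}
It follows that
\begin{equation}
0.548<p<0.55,\qquad 1.371<\beta<1.377,\qquad |g'(p)|>1.59,
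\label{numbers}
\end{equation}
and that $g(v)\le1-1.49v^2$ for $|v|\le p$.

The equation $Rg=g$ gives $g'(y)=-g'(g(ay))\,g'(ay)$. Letting $y\to0$ yields $|g'(1)|=\alpha$, and $y=\beta$ yields $|g'(\beta)|=g'(p)^2>\alpha$. The same equation shows that $g'$ and the Schwarzian stay negative on $(0,\beta]$. A negative Schwarzian means that $|g'|^{-1/2}$ is convex. Therefore
\begin{equation}
|g'|>1.59\ \text{ on }[p,\beta],\qquad \alpha\le|g'|<3\ \text{ on }[1,\beta].
\label{slopes}
\end{equation}
For the last bound, put $v=ay\in[a,p]$. Then $g(v)^2<0.6$, and $|g'(y)|\le3.056^2\,v(1-1.49v^2)<2.95$.

\step{Branches.} A map $F$ near $g$ has fixed points $p_F$ near $p$ and $-\beta_F$ near $-\beta$. It maps $I_F=[-\beta_F,\beta_F]$ into itself, and $a_F\beta_{RF}=p_F$. Fix a small $\eta_0>0$ and put $J=[-\beta-\eta_0,\beta+\eta_0]$. Let $S_F$ be the negative inverse branch of $F$. By Eq.~(\ref{slopes}), it maps $[-\beta-\eta_0,p+\eta_0]$ into itself with $c\le S_F'\le2/3$. Define maps of $J$ into itself by
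\begin{equation}
\psi_{0,F}(y)=-a_Fy,\qquad \psi_{\pm m,F}(y)=\mp S_F^m(-a_Fy)\quad(m\ge1).
\end{equation}
The intervals $\psi_{s,F}(I_{RF})$, $s\in\mathbb Z$, tile the interior of $I_F$ from left to right. Also
\begin{equation}
c^{1+|s|}\le|\psi_{s,F}'|\le(2/3)^{1+|s|},\qquad
F\circ\psi_{\pm m,F}=\psi_{1-m,F},\qquad
|\dot\psi_{s,F_j}|\le C\delta^j .
\label{psi}
\end{equation}
The last bound is uniform in $s$, because the chain rule gives a geometric series. The maps $\psi_{s,g}$ are the inverse branches of $T$.

Define $\tau_{b,F}$ as in Eq.~(\ref{transfer}), with $F$ in place of $g$. By Eq.~(\ref{bounds}), these maps send $[0,(\beta+\eta_0)^2]$ into itself with $c\le|\tau'_{b,F}|\le1/2$.

\step{Distortion.} Let $\Psi_n=\psi_{s_0,F_0}\circ\cdots\circ\psi_{s_{n-1},F_{n-1}}$. Let $\tilde\Psi_n$ be the same composition for any other maps $\tilde F_j$ near $g$. Then
\begin{equation}
\Big|\log\frac{\Psi_n'(y)}{\tilde\Psi_n'(\tilde y)}\Big|
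\le C|y-\tilde y|+C\sum_{j<n}(1+|s_j|)\,\|F_j-\tilde F_j\| .
\label{dist}
\end{equation}
To see this, split each $\psi$, up to sign, into its $1+|s_j|$ elementary factors. Each factor contracts by $2/3$, and both the factor and the logarithm of its slope are Lipschitz in the point and in $F$. At each step the distance between the two intermediate points is multiplied by at most $2/3$ and increased by at most $C\|F_j-\tilde F_j\|$. The sum of these distances is thus bounded by the right side of Eq.~(\ref{dist}), and adding the logarithms proves the claim. The same proof applies to compositions of the $\tau_{b,F}$, with $1$ in place of $1+|s_j|$.

\subsection{Response over one period}

\step{The eigenvalue $\rho$.} The maps $\tau_b$ are contractions and their weights in Eq.~(\ref{transfer}) are smooth and positive. By the Ruelle--Perron--Frobenius theorem~\cite{fan}, $\rho^{-n}\mathcal L^nZ$ converges uniformly to a positive multiple of $w$, for every positive continuous $Z$.

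To bound $\rho$, take $w_0(u)=1-0.3u$ on $[0,1]$, an interval that both $\tau_b$ map into itself. With $v=a^2u$ and $P(y)=y^2-0.3y^4$,
\[
a^{-4}\mathcal Lw_0(u)=1-0.3v+4\,\hat g'(v)^2\,P(\hat g(v)).
\]
Equation~(\ref{bounds}) gives
\[
1-0.244u\le\hat g(v)\le1-0.24u,\qquad 2.331-0.11u\le\hat g'(v)^2\le2.335-0.096u .
\]
The function $P$ is increasing and concave on $[0.756,1]$. Its chord and its tangent at $0.88$ give $0.7-0.227u\le P(\hat g(v))\le0.708-0.226u$. Hence
\[
7.526-2.473u+0.099u^2\le a^{-4}\mathcal Lw_0\le7.613-2.429u+0.087u^2 ,
\]
and so $7.35\,a^4w_0\le\mathcal Lw_0\le7.62\,a^4w_0$. Iterating, we get $0.187<\rho<0.195$. In particular $\sigma\equiv\delta^2\rho>4$.

\step{Blocks.} If the orbit is at $H_n(y)$ with $y\in I_{F_n}$, we call its next $N2^n$ points a \emph{block} of level $n$. Since $f_\mu\circ H_0$ is even, $f_\mu^j(H_0(y))=E_j(y^2)$ with $E_j$ analytic, for $1\le j\le N$. The definition of $R$ gives
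\begin{equation}
[F^{2i+b}(-a_Fy)]^2=\tau_{b,F}\big([(RF)^i(y)]^2\big).
\label{binary}
\end{equation}
The points of the block are therefore the values at $u=y^2$ of the maps
\[
\Phi=E_j\circ\tau_{b_0,F_0}\circ\cdots\circ\tau_{b_{n-1},F_{n-1}},
\qquad 1\le j\le N,\quad b_i\in\{0,1\}.
\]

Let $Z_{n,\epsilon}(u)=\sum_\Phi\Phi'(u)^2$. It is obtained from $Z_{0,\epsilon}=\sum_jE_j'^2$ by applying in turn the operators~(\ref{transfer}) of $F_0,\dots,F_{n-1}$. The function $Z_{0,\epsilon}$ is smooth, and it is positive because $E_N=H_0\circ\hat F_0$. Equations~(\ref{ren}) and (\ref{dist}) give
\[
Z_{n,\epsilon}=e^{O(\delta^n|\epsilon|)}Z_{n,0},\qquad
Z_{n,0}=e^{O(\vartheta^m)}\,\mathcal L^{n-m}Z_{m,0}\quad(m\le n).
\]
Letting $n\to\infty$ and then $m\to\infty$, we find a constant $K_0>0$ with
\begin{equation}
Z_{n,\epsilon}(u)=K_0\,\rho^n\,w(u)\,e^{O(\delta^n|\epsilon|)+o(1)} .
\label{Z}
\end{equation}

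Next regard the numbers $\dot\Phi(u)$ as a vector with $N2^n$ entries, and expand it by the chain rule. The term that differentiates $\tau_{b_m,F_m}$ has squared norm at most $C\delta^{2m}2^{n-m}\sup Z_{m,\epsilon}\le C\sigma^m2^{n-m}$. The term that differentiates $E_j$ has squared norm at most $C2^n$. As $\sigma>2$, the total norm is at most $C\sigma^{n/2}$. If the starting point $y$ depends on $\epsilon$, then $\dot x_i=\Phi'(u)\dot u+\dot\Phi(u)$, and so
\begin{equation}
\bigg|\Big(\sum_{\rm block}\dot x_i^2\Big)^{1/2}-Z_{n,\epsilon}(u)^{1/2}\,|\dot u|\bigg|\le C\sigma^{n/2},
\qquad \dot u=2y\dot y .
\label{block}
\end{equation}

\subsection{Orbit of the critical point: proof of Theorem 1}

\step{Convergence.} Let $\epsilon=\zeta\delta^{-n}$ and $l=\lfloor N2^nt\rfloor$, with $|\zeta|\le r$ and $0\le t\le t_1$. Fix $M$ and cut the orbit into blocks of level $n-M$. There are $Q=\lfloor2^Mt\rfloor$ complete blocks and at most one incomplete block. For block number $q$, as $n\to\infty$,
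\[
u=[F_{n-M}^q(0)]^2\to U_q(\zeta\delta^{-M}),\qquad
\delta^{M-n}\dot u\to U_q'(\zeta\delta^{-M}).
\]
Let $c_{M,q}$ be the $q$th term in Eq.~(\ref{Xformula}), including the factor $\sigma^{-M}$. Put $X_M=\sum_{q<Q}c_{M,q}$ and $\hat\chi=\chi_l/(A^2K_0\sigma^n)$. Equations~(\ref{Z}) and (\ref{block}) and the triangle inequality give
\begin{equation}
e^{-C|\zeta|\delta^{-M}}X_M^{1/2}-\eta_M-o(1)\le\hat\chi^{1/2}
\le e^{C|\zeta|\delta^{-M}}(X_M+c_{M,Q})^{1/2}+\eta_M+o(1).
\label{sandwich}
\end{equation}
Here $\eta_M=C[(Q+1)\sigma^{-M}]^{1/2}$, the constant $C$ does not depend on $M$ or $t_1$, and $o(1)$ is uniform in $(t,\zeta)$ for fixed $M$. Since $\sigma>2$, we have $\eta_M\to0$.

Single terms are also negligible. The two positive weights $\tau_b'(u)^2w(\tau_b(u))/(\rho w(u))$ add up to one. Both are therefore at most some $\theta<1$, which we take larger than $1/\sigma$. So any composition of $j$ maps $\tau_b$ has squared slope at most $C(\theta\rho)^j$. By Eq.~(\ref{binary}), $U_q(\zeta\delta^{-M})$ is the image of $U_{q'}(\zeta)$, with $q'=\lfloor q/2^M\rfloor\le t_1$, under $M$ maps $\tau_{b,F}$ with $F=g_{\zeta\delta^{j-M}}$, $0\le j<M$. The slope bound extends to these maps by Eq.~(\ref{dist}). The chain rule then gives
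\[
|U_q'(\zeta\delta^{-M})|\le C(t_1)\sum_{j\le M}\delta^j(\theta\rho)^{j/2},
\qquad\text{so}\qquad c_{M,q}\le C(t_1)\,\theta^M .
\]

Equation~(\ref{sandwich}) with $M=0$ shows that $\hat\chi$ is bounded, and hence so are the $X_M$. Now let $n\to\infty$ and then $M\to\infty$. Both $\hat\chi$ and $X_M$ converge uniformly to the same function $X(t,\zeta)$. It is continuous, because $X_M$ is continuous apart from jumps of size $c_{M,q}$.

The triples $(n+1,t,\zeta)$ and $(n,2t,\zeta/\delta)$ describe the same $(l,\epsilon)$. Therefore
\begin{equation}
X(2t,\zeta/\delta)=\sigma X(t,\zeta).
\label{homog}
\end{equation}
So Eq.~(\ref{Xformula}) defines $\mathcal X$ consistently for all real arguments, with period one in the second. Any bounded range of $z$ is covered by taking $t\in[t_1/2,t_1]$ with $t_1$ large. This proves Eq.~(\ref{collapse}), with $K=A^2K_0N^{-\gamma/\nu}$ and $B=AN^{-1/\nu}$.

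\step{Positivity.} The function $X$ is nondecreasing in $t$. Suppose $X(t,0)=0$ for one $t>0$. By Eq.~(\ref{homog}) this holds for all $t$. Equation~(\ref{sandwich}) with $M=0$ then gives $U_q'(0)=O(\sqrt q)$. Since $g_\zeta^{q+1}(0)=\hat g_\zeta(U_q(\zeta))$, the numbers $\xi_q=\partial_\zeta g_\zeta^q(0)|_{\zeta=0}$ are also $O(\sqrt q)$.

Differentiating $g_\zeta^{2q}(0)=g_\zeta(1)\,g_{\delta\zeta}^q(0)$ gives
\[
\xi_{2q}=-a\delta\,\xi_q+\phi(1)\,g^q(0),\qquad
\xi_{2^m}=(-a)^{m-1}\phi(1)\sum_{j<m}\delta^j .
\]
As $a\delta>1.86>\sqrt2$, the second formula forces $\phi(1)=0$. The first then forces $\xi_q=0$ for all $q$. But $\xi_{q+1}=g'(g^q(0))\,\xi_q+\phi(g^q(0))$, so $\phi$ vanishes at all the points $g^{2^m}(0)=(-a)^m$. By analyticity $\phi\equiv0$, which is false.

Thus $X(t,0)>0$. For general $\zeta$ and large $m$, continuity gives $X(t,\zeta)\ge X(2^{-m}t,\zeta)=\sigma^{-m}X(t,\zeta\delta^{-m})>0$. \hfill$\square$

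\subsection{The two rates: proof of Theorem 2}

The map $T$ has full branches, is uniformly expanding, and has the distortion bound~(\ref{dist}). By the folklore theorem for Markov maps~\cite[Chapter V]{demelo}, it has an ergodic invariant density $\varrho$ bounded away from zero and infinity. This density is a uniform limit of averages of the functions $(2\beta)^{-1}\sum|\Psi'|$, where $\Psi$ runs over the inverse branches of $T^n$. Equation~(\ref{psi}) shows that $h$ is finite.

We use a convexity property that goes back to Misiurewicz~\cite{misiurewicz}. Each $\Psi$ has nonnegative Schwarzian, so $|\Psi'|^{-1/2}$ is concave and $|\Psi'|$ is convex. Hence $\varrho$ is convex, and $\varrho(y)+\varrho(-y)$ is a nondecreasing probability density on $[0,\beta]$. Note that $|T'|$ is even. If $L$ is nondecreasing and $0\le L\le\log|T'|-\log\alpha$ on $[0,\beta)$, Chebyshev's integral inequality gives
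\begin{equation}
h\ge\log\alpha+\frac1\beta\int_0^\beta L(y)\,dy .
\label{cheb}
\end{equation}

To construct $L$, let $\ell$ be the affine function with $\ell(p)=1.59^{-1/2}$ and $\ell(1)=\alpha^{-1/2}$. Put $\kappa=0$ for $y\le p$, $\kappa=-2\log\ell$ on $(p,1]$, and $\kappa=\log\alpha$ on $[1,\beta]$. This function is nondecreasing, and $\kappa\le\log|g'|$ on $(p,\beta]$ by the convexity of $|g'|^{-1/2}$. The map $\Gamma(y)=-g(\max\{y,p\})$ is also nondecreasing. For $y\ge0$ it satisfies $\Gamma^j(y)=|g^j(y)|$ when $j<m(y)$, and $\Gamma^j(y)\le p$ afterwards. So $L=\sum_{j\ge0}\kappa\circ\Gamma^j$ has the required properties.

Jensen's inequality shows that the mean of $\kappa$ on $[p,1]$ is at least $-2\log[(\ell(p)+\ell(1))/2]>0.677$. With Eq.~(\ref{numbers}) and $\log\alpha>0.917$,
\[
\int_p^\beta\kappa\,dy>0.45\times0.677+0.371\times0.917>0.644 .
\]
Now $L=\kappa+L\circ\Gamma$. Since $\Gamma(1)=a<p$, the preimage of $[p,\beta]$ under $\Gamma$ lies in $[1,\beta]$, where $\Gamma'<3$. A change of variable gives $\int L\ge\int\kappa+\frac13\int L$, so $\int L>0.966$. By Eq.~(\ref{cheb}),
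\[
h>0.917+\frac{0.966}{1.377}>1.618>\log5 . \qquad\square
\]

\subsection{Typical orbits}\label{orbits}

\step{Itineraries.} Write $I_n$, $p_n$, $\beta_n$ for the objects attached to $F_n$. Up to a countable set, the basin is covered by countably many compact intervals $\mathcal K$ with the following property. For some time $i_0$ and all small $\epsilon$, the map $x_0\mapsto y_0=H_0^{-1}(x_{i_0})$ is an analytic diffeomorphism from $\mathcal K$ into the interior of $I_0$. It suffices to treat one such $\mathcal K$.

Outside a countable set, $y_0$ has a unique itinerary $s_0,s_1,\dots$, defined by $y_j=\psi_{s_j,F_j}(y_{j+1})$ with $y_j\in I_j$. Then
\[
y_0=\Psi_n(y_n),\qquad x_{i_n}=H_n(y_n),\qquad i_n=i_0+N\sum_{j<n}|s_j|2^j .
\]
Take $x_0$ uniform on $\mathcal K$. By Eq.~(\ref{dist}) the density of each $y_j$ is at most $C$. Hence
\begin{equation}
\Pr(|s_j|\ge m)\le C(2/3)^m,\qquad \Pr(|y_j|\le\eta)\le C\eta ,
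\label{prob}
\end{equation}
uniformly for small $\epsilon$ in the allowed range. Until the last step of the Appendix, the itinerary is the one at $\epsilon=0$. By the Borel--Cantelli lemma, almost surely $|s_n|=O(\log n)$, and $|y_n|\ge n^{-2}$ for large $n$.

We claim that almost surely
\begin{equation}
|\Psi_n'(y)|=e^{-nh+o(n)}\quad\text{uniformly for }y\in J,\ |\epsilon|\le r\delta^{-n}.
\label{lln}
\end{equation}
For the branches of $T^n$ this is Birkhoff's theorem combined with Eq.~(\ref{dist}). Fix an integer $b$ and consider the itineraries with $|s_j|\le b\log(j+2)$ for all $j$. By Eqs.~(\ref{ren}) and (\ref{dist}), their slopes $\Psi_n'$ at $\epsilon=0$ differ from those for $T$ by a factor of at most $C_b$. The exceptional itineraries in this class can be covered by cylinders of $T$ that meet the class and have arbitrarily small total length. The corresponding intervals $\Psi_n(I_n)$ are at most $C\,C_b$ times longer, so the exceptional set is null. Finally, moving $\epsilon$ changes $\log|\Psi_n'|$ by only $O(\log n)$. This proves Eq.~(\ref{lln}).

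\step{Velocity of the cylinders.} Write $\dot\psi_j=\dot\psi_{s_j,F_j}$. Differentiating $y_0=\Psi_n(y_n)$ gives
\begin{equation}
\dot y_n=\frac{W_n}{\Psi_n'(y_n)},\qquad
W_n=\dot y_0-\dot\Psi_n(y_n)=\dot y_0-\sum_{j<n}\Psi_j'(y_j)\,\dot\psi_j(y_{j+1}).
\label{ydot}
\end{equation}
By Eqs.~(\ref{psi}) and (\ref{lln}), the $j$th term is at most $\delta^je^{-jh+o(j)}$ in absolute value. \emph{By Theorem 2 these bounds are summable.} At $\epsilon=0$ we may thus define
\begin{equation}
V_n(y_n)=\sum_{j\ge n}\frac{\Psi_j'(y_j)}{\Psi_n'(y_n)}\,\dot\psi_j(y_{j+1}),
\qquad W=\dot y_0-V_0(y_0).
\end{equation}
Each term of $V_n$ depends only on $y_n$, so $V_n$ is defined almost everywhere on $I_n$. The definition gives
\begin{equation}
\dot y_n=\frac{W}{\Psi_n'(y_n)}+V_n(y_n),\qquad |V_n(y_n)|\le\delta^ne^{o(n)} .
\label{split}
\end{equation}

\step{The coefficient $W$ is almost surely nonzero.} For $\psi=\psi_{s,F_n}$ we have $V_n\circ\psi=\dot\psi+\psi'V_{n+1}$. Differentiate the identity $F_n\circ\psi_{m,F_n}=\psi_{1-m,F_n}$ in $\epsilon$ and in $y$, and combine the results with this recursion. We obtain
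\begin{equation}
V_n(F_n(y))=F_n'(y)\,V_n(y)+\dot F_n(y)
\quad\text{for almost every }y\in[p_n,\beta_n].
\label{cohom}
\end{equation}
This is the usual equation for an infinitesimal conjugacy~\cite{avila}.

At $\epsilon=0$ we can write $\dot y_0=Y(y_0)$ with $Y$ analytic. Suppose that $W=0$ on a set $D$ of values of $y_0$ with positive measure. Take a density point of $D$ that is interior to the domain of $Y$ and has an infinite itinerary. Its cylinders $\Psi_n(I_n)$ shrink to it. By Eq.~(\ref{dist}), the sets $D_n=\Psi_n^{-1}(D)\cap I_n$ satisfy $|I_n\setminus D_n|\to0$.

For large $n$, the function $Y_n=(Y\circ\Psi_n-\dot\Psi_n)/\Psi_n'$ is analytic on all of $I_n$. By Eqs.~(\ref{ydot}) and (\ref{split}), $Y_n=V_n$ on $D_n$. The map $F_n$ is injective and expanding on $[p_n,\beta_n]$. So for large $n$, a set of positive measure of points $y$ in this interval has both $y$ and $F_n(y)$ in $D_n$. On that set $Y_n$ satisfies Eq.~(\ref{cohom}). By analyticity it satisfies the equation on all of $I_n$, including the critical point.

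Since $F_n'(0)=0$, induction now gives
\[
\frac{d}{d\epsilon}F_n^q(0)=Y_n\big(F_n^q(0)\big),\qquad q\ge1,
\]
which is bounded in $q$. By Eq.~(\ref{block}), the critical orbit then has $\chi_l(\mu_\infty)=O(l)$. This contradicts Theorem 1. Hence $W\ne0$ almost surely.

\step{Parameter intervals.} Fix a typical $x_0$. Let $\mathcal E_n=[\epsilon_n^-,\epsilon_n^+]$ be the largest interval around $0$, inside $|\epsilon|\le r\delta^{-n}$, on which $y_0\in\Psi_n(I_n)$. These intervals are nested, and $y_n=\Psi_n^{-1}(y_0)$ obeys Eq.~(\ref{ydot}) on $\mathcal E_n$. They shrink to $0$, and each fixed term of $W_n$ is continuous at $\epsilon=0$. By dominated convergence, $W_n\to W$ uniformly on $\mathcal E_n$. Therefore
\begin{equation}
|\dot y_n|=e^{nh+o(n)}\quad\text{uniformly on }\mathcal E_n .
\label{speed}
\end{equation}
Since $y_n$ stays in $I_n$, the length of $\mathcal E_n$ is at most $e^{-nh+o(n)}$, which is much less than $r\delta^{-n}$. So at both ends of $\mathcal E_n$ the point $y_n$ has reached the boundary of $I_n$.

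At $\epsilon=0$, the branches $\pm(|s_n|+1)$ separate $y_n$ from that boundary. Its distance from the boundary is therefore at least $c^{2+|s_n|}=e^{-o(n)}$. Using Eq.~(\ref{speed}) and $|\dot\beta_n|\le C\delta^n$, we conclude that
\begin{equation}
\pm\epsilon_n^\pm=e^{-nh+o(n)},\qquad |y_n|=\beta_n\ \text{ at }\epsilon=\epsilon_n^\pm .
\label{ends}
\end{equation}

\subsection{Typical susceptibility: proofs of Theorems 3--5}

Between times $i_j$ and $i_{j+1}$ the orbit consists of $|s_j|$ blocks of level $j$. After time $i_n$ we cut it into blocks of level $n$. The blocks of level $j$ start at the points $F_j^q(y_j)$, whose $\epsilon$ derivatives are at most $C^q(|\dot y_j|+\delta^j)$. Equations~(\ref{Z}) and (\ref{block}) give
\begin{equation}
\sum_{i\le l}\dot x_i^2\le O(1)+\sum_{j<n}C^{1+|s_j|}\rho^j(|\dot y_j|+\delta^j)^2
+C^{1+l/2^n}\rho^n(|\dot y_n|+\delta^n)^2 .
\label{upper}
\end{equation}
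If a block of level $n$ starts at $y$ and ends by time $l$, they also give
\begin{equation}
\Big(\sum_{i\le l}\dot x_i^2\Big)^{1/2}\ge\rho^{n/2}\big(c\,|y\dot y|-C\delta^n\big).
\label{lower}
\end{equation}

\step{Narrow windows (Theorem 3, first part).} Choose $n=\lfloor\log_2(l/\sqrt{\log l})\rfloor$. Then $l/2^n=O(\sqrt n)$, and $i_n+N2^n=O(2^n\log n)=o(l)$. Let $|\mu-\mu_\infty|\le l^{-\omega}$ with $\omega>1/\tilde\nu$. Then $|\epsilon|e^{nh}$ is exponentially small in $n$. By Eqs.~(\ref{speed}) and (\ref{ends}), $\epsilon\in\mathcal E_n$ and $|y_n|\ge n^{-2}/2$. Insert Eq.~(\ref{speed}) in Eq.~(\ref{upper}), and in Eq.~(\ref{lower}) with $y=y_n$. Both bounds give $\chi_l=(\rho e^{2h})^{n+o(n)}$, which is Eq.~(\ref{typical}).

\step{Relation to the Lyapunov exponent (Theorem 5).} Put $\Theta=AW/(\partial y_0/\partial x_0)$, which is finite and nonzero. Let the initial condition move with the parameter as $x_0-\Theta(\mu-\mu_\infty)$. At $\epsilon=0$ this replaces $A\dot x_i$ by $\partial_\mu x_i-\Theta\,\partial_{x_0}x_i$, and $W$ by $0$. Equation~(\ref{split}) then gives $|\dot y_j|\le\delta^je^{o(j)}$. With the same $n$ as above, Eq.~(\ref{upper}) yields the bound $\sigma^{n+o(n)}=l^{\gamma/\nu+o(1)}$. This is $o(\chi_l)$ by Eq.~(\ref{typical}) and Theorem 2. The triangle inequality gives the limit in Eq.~(\ref{response}).

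\step{Wide windows (Theorem 4).} Fix a small $\eta>0$. For the upper bound take $n=\lfloor(\omega\tilde\nu-\eta)\log_2l\rfloor$. By Eq.~(\ref{ends}), the window lies inside $\mathcal E_n$ for large $l$. Equation~(\ref{upper}) gives
\[
\log\chi_l\le C(n+l/2^n)\le C\,l^{1-\omega\tilde\nu+\eta}.
\]

For the lower bound take $n=\lceil(\omega\tilde\nu+\eta)\log_2l\rceil$. Now both ends of $\mathcal E_n$ lie within distance $z_0l^{-\omega}$ of $\mu_\infty$, one on each side. At such an end $y_n=\pm\beta_n$. The identity $F_n^q(\pm\beta_n)=-\beta_n$ holds for all $\epsilon$ and all $q\ge1$. Subtracting its derivative gives
\[
\frac{d}{d\epsilon}F_n^q(y_n)=-\dot\beta_n+(F_n^q)'(y_n)\,(\dot y_n\mp\dot\beta_n).
\]
Since $|F_n'(\pm\beta_n)|>2$, Eq.~(\ref{speed}) shows that this is at least $2^qe^{nh+o(n)}$ in absolute value. Apply Eq.~(\ref{lower}) to the block that starts at $F_n^q(y_n)=-\beta_n$, with $q=\lfloor(l-i_n)/(N2^n)\rfloor-1$. We get $\chi_l\ge4^q$ for large $l$, and $q\ge c\,l^{1-\omega\tilde\nu-\eta}$. Letting $\eta\to0$ proves Eq.~(\ref{peak}).

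\step{Feigenbaum window (Theorem 3, second part).} It suffices to take $x_0$ uniform on $\mathcal K$. Let $\epsilon=A(\mu_l-\mu_\infty)$, and again choose $n=\lfloor\log_2(l/\sqrt{\log l})\rfloor$. Then $\delta^n\epsilon\to0$, so all levels up to $n$ are available. We now compute $s_0,\dots,s_{n-1}$ at this value of $\epsilon$. By Eq.~(\ref{prob}), with probability tending to one, $\max_{j<n}|s_j|\le C\log n$ and $|y_n|\ge1/n$.

By Eqs.~(\ref{ren}) and (\ref{prob}), the sum $\Delta=\sum_{j<n}(1+|s_j|)\|F_j-g\|$ has bounded expectation. By Eq.~(\ref{dist}), each itinerary is at most $Ce^{C\Delta}$ times more probable than it is for $T$. So sets of itineraries whose probability tends to zero for $T$ have the same property here. Birkhoff's theorem and Eq.~(\ref{dist}) then give
\[
\max_{j\le n}\big|\log|\Psi_j'(y_j)|+jh\big|=o(n)\quad\text{in probability.}
\]

Put $n'=\lfloor n(\log\delta)/(2h)\rfloor$. By Eq.~(\ref{ends}), almost surely $\epsilon\in\mathcal E_{n'}$ for large $l$. Hence the $W_j$ with $j\le n'$ stay bounded, and $W_{n'}\to W\ne0$. The remaining terms in Eq.~(\ref{ydot}) add up to at most $e^{o(n)}\sum_{j\ge n'}(\delta e^{-h})^j$, which tends to zero. It follows that, in probability, $|\dot y_j|\le e^{jh+o(n)}$ for all $j\le n$, and $|\dot y_n|=e^{nh+o(n)}$. Equations~(\ref{upper}) and (\ref{lower}) give $\chi_l(\mu_l)=(\rho e^{2h})^{n+o(n)}$ in probability, as claimed. \hfill$\square$

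\end{document}
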